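\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[a4paper,textwidth=157mm,textheight=233mm,centering]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\wt}{wt}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Sc}[1]{[\mathcal O^{#1}]}
\newcommand{\eps}{\varepsilon}
\newcommand{\tW}{\widetilde W}
\newcommand{\hf}{\tfrac12}

\title[Equivariant quantum $K$-theoretic hook formula]{A positive hook formula for the torus-equivariant quantum $K$-theory of flag manifolds of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

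\begin{document}
\begin{abstract}
We give a manifestly positive formula for the product of an arbitrary Schubert class with a Schubert class of hook shape in the torus-equivariant quantum $K$-theory ring of any full or partial flag manifold of type $A$. It extends the recent Pieri formulas for a single column or row. Each structure constant is computed from one periodic diagram of arcs. The main step is a correspondence between the states of such a diagram, which carries out a division by $xy-1$ without introducing signs.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Let $X=Fl(n_1,\dots,n_\rho;n)$ be the manifold of flags of subspaces of dimensions $n_1<\dots<n_\rho$ in $\C^n$. Let $H$ be the diagonal torus of $SL_n(\C)$, with standard weights $\eps_1,\dots,\eps_n$. We denote by $(QK_H(X),\star)$ the equivariant quantum $K$-theory ring, and by $\Sc{w}$ its opposite Schubert classes. Fix $k\in\{n_1,\dots,n_\rho\}$ and $1\le i\le k<j\le n$, and put
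\[
 h:=(s_{j-1}\cdots s_{k+1})(s_i\cdots s_k).
\]
This is the Grassmannian permutation with descent $k$ whose shape is the hook $(j-k,1^{k-i})$. The hook is a column if $j=k+1$, and a row if $i=k$.

For a column and the full flag manifold $Fl_n$, Naito, Nguyen, and Sagaki \cite{NNS} computed $\Sc{w}\star\Sc{h}$, extending the nonequivariant formulas of \cite{LS,NS}. Independently, Fan, Guo, Li, and Xiong \cite{FGLX} obtained a manifestly positive Pieri rule for all $X$ by means of storm diagrams. Samuel \cite{Sam} proved a positive rule with two sets of equivariant parameters. Rows follow from columns by duality.

Formulas for hooks are known in the cohomology \cite{Sot}, the equivariant cohomology \cite{FGX}, and the quantum cohomology \cite{BBCSS} of $Fl_n$, and in the nonequivariant quantum $K$-theory of Grassmannians \cite{Ham}. The signs of all structure constants of $QK_H(X)$ were recently determined in \cite{BCMP}, by a vanishing theorem. To our knowledge, the literature contains no positive hook formula even for the ordinary $K$-theory ring $K(Fl_n)$.

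In this paper we prove such a formula for $QK_H(X)$. We index the products of a Novikov monomial and a Schubert class by certain affine permutations $v$, and write them as $\Sc{v}$. Joining $w(a)$ to $v_a$ for each position $a$ gives a periodic diagram of arcs $D(w,v)$. Definition~\ref{def:R} attaches to it a sum $R(D(w,v))$ of explicit products in two variables $x,y$, with no signs. With $\tau_m:=e^{-\eps_m}$, we set
\begin{equation}\label{eq:Lambda}
 \Lambda(F):=\sum_{r=1}^{i}\sum_{s=j}^{n}
 \frac{F|_{y=\tau_r,\ x=1/\tau_s}}
 {\prod_{r'\le i,\,r'\ne r}(\tau_r/\tau_{r'}-1)\prod_{s'\ge j,\,s'\ne s}(\tau_{s'}/\tau_s-1)} .
\end{equation}
Finally, let $\Gamma_+:=\Z_{\ge0}[e^{-\alpha_1}-1,\dots,e^{-\alpha_{n-1}}-1]$, where $\alpha_m=\eps_m-\eps_{m+1}$.

\begin{introthm}[cf.\ Theorem~\ref{thm:main}]
For every Schubert class $\Sc{w}$ and every hook $h$, we have in $QK_H(X)$
\begin{equation}\label{eq:main}
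 \Sc{w}\star\Sc{h}=\sum_{v}(-1)^{\ell(v)-\ell(w)-\ell(h)}\,\Lambda\bigl(R(D(w,v))\bigr)\,\Sc{v}.
\end{equation}
The value of $\Lambda$ on each summand of $R(D(w,v))$ lies in $\Gamma_+$, and is given by a subtraction-free rule.
\end{introthm}

The proof does not use \cite{BCMP}. One would like a formula of this kind for every partition. Our method does not reach the partitions that contain a $2\times2$ square.

The hook classes are generated by the product of the column series and the row series, divided by $xy-1$ (Proposition~\ref{prop:Lambda}). This product has to be taken in classical $K$-theory. We rewrite it as a difference of two quantum products, and obtain from the Pieri formula a signed sum over the states of $D(w,v)$ (Proposition~\ref{prop:operator}). An exchange relation reduces this sum to the case of sorted diagrams (Proposition~\ref{prop:exchange}). For these, a single correspondence between states removes the signs and performs the division (Proposition~\ref{prop:divide}).

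Our states are pairs of the storm diagrams of \cite{FGLX}, and $\Lambda$ is a two-variable version of the functionals in \cite{NNS,FGLX,Sam}. The exchange relation is a periodic form of the recursion given by right Demazure operators; compare \cite{Knu}. The difference of two products was suggested by the formula of \cite{FS} for averages of ratios of characteristic polynomials.

Section~\ref{sec:formula} contains the definitions and the precise statement. In Section~\ref{sec:proof} we derive it from the four propositions above, which are proved in Sections~\ref{sec:exchange}--\ref{sec:Lambda}.

\section{Equivariant hook formula}\label{sec:formula}
\subsection{Basic notation}
Put $[n]=\{1,\dots,n\}$, $n_0=0$, and $n_{\rho+1}=n$. The $g$-th \emph{block} is $\{n_{g-1}+1,\dots,n_g\}$. Let $W^X\subseteq S_n$ be the set of permutations that increase on each block, and let $\lfloor u\rfloor\in W^X$ be obtained by sorting the blocks of $u\in S_n$. For $w\in W^X$, the class $\Sc{w}$ is that of the structure sheaf of the closure of the $B^-$-orbit of $w$, where $B^-$ is the group of lower triangular matrices. The Novikov variable $Q_g$ has degree $n_{g+1}-n_{g-1}$.

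Let $\tW$ be the set of $v\in\Z^n$ whose entries are distinct modulo $n$ and have sum $n(n+1)/2$. Write $v_a=\bar v(a)+n\xi_a$ with $\bar v\in S_n$, put $d_g=\xi_1+\dots+\xi_{n_g}$, and define
\[
 \Sc{v}:=Q^d\,\Sc{\lfloor\bar v\rfloor},\qquad \ell(v):=\ell(\lfloor\bar v\rfloor)+\deg Q^d .
\]
Each product $Q^d\Sc{u}$ equals $\Sc{v}$ for exactly one $v\in\tW$ that increases on each block and whose entries in any one block differ by less than $n$. Let $\tW^X$ be the set of these $v$. For $w\in W^X$, let $V(w)$ be the set of $v\in\tW^X$ with $v_a\ge w(a)$ for $a\le k$ and $v_a\le w(a)$ for $a>k$.

We use indeterminates $x,y$ and set
\[
 y_m:=y/\tau_m,\qquad x_m:=x\tau_m,\qquad q:=xy=x_my_m ,
\]
with $m$ read modulo $n$.

\subsection{Diagrams and states}
An \emph{arc} $A$ is an interval with integer endpoints, called its \emph{source} $s(A)$ and its \emph{target} $t(A)$. It is either \emph{red}, with $s(A)\le t(A)$, or \emph{blue}, with $s(A)\ge t(A)$. It is \emph{fixed} if $s(A)=t(A)$. The word \emph{earlier} means smaller for red arcs and larger for blue arcs. We write $(p,p')$ for the set of integers strictly between $p$ and $p'$, whichever is larger. We put $(p,p']=(p,p')\cup\{p'\}$ if $p\neq p'$, and $(p,p]=\varnothing$.

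\begin{definition}
A \emph{diagram} is a set of arcs, stable under translation by $n$, with $k$ red and $n-k$ blue arcs modulo $n$. Every integer must be the source of exactly one arc and the target of exactly one arc, and $\sum_{A\bmod n}(t(A)-s(A))=0$. The arcs of each color carry a translation-invariant total order, called \emph{outranking}, with finitely many arcs between any two. Of two translates of an arc, the one with the earlier target must outrank the other.

An \emph{inversion} is a pair $(U,L)$ such that $U$ outranks $L$ and $t(L)$ is earlier than $t(U)$. A diagram is \emph{sorted} if it has no inversion.
\end{definition}

For $v\in V(w)$, the diagram $D(w,v)$ consists of the arcs from $w(a)$ to $v_a$ and their translates. They are red for $a\le k$ and blue for $a>k$. We give an arc $A$ from the $g$-th block the key $t(A)+Ng$, where $N$ is a multiple of $n$ exceeding all lengths, and let the earlier key outrank. Thus, if two arcs of one color meet and come from different blocks, the one whose block is farther from $k$ outranks the other.

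\begin{definition}
A \emph{state} of a diagram is a bijection $z$ from its arcs to $\Z$, with $z(A+n)=z(A)+n$ and $z(A)\in A$, such that the following hold whenever $A$ outranks $A'$:
\[
\begin{array}{lll}
 \text{red arcs:}& \text{(R1) } s(A')\notin(s(A),z(A)),& \text{(R2) } z(A')\notin(z(A),t(A)];\\[2pt]
 \text{blue arcs:}& \text{(B1) } s(A')\notin(s(A),z(A)],& \text{(B2) } z(A')\notin(z(A),t(A)).
\end{array}
\]
We call $z(A)$ the \emph{point} of $A$, and say that $A$ \emph{occupies} it. For $m\in\Z$, let $S$, $Z$, $T$ be the arcs with source $m$, point $m$, and target $m$, respectively. Put $Y_m=1$ if $S$ is blue, and $X_m=1$ if $Z$ is red. In the remaining cases put
\[
 Y_m=\begin{cases}y_m-1&\text{if }Z=S,\\ 1&\text{if $Z$ is red and outranks $S$},\\ y_m&\text{otherwise},\end{cases}
 \quad
 X_m=\begin{cases}x_m-1&\text{if }T=Z,\\ 1&\text{if $T$ is blue and outranks $Z$},\\ x_m&\text{otherwise}.\end{cases}
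\]
The \emph{weight at $m$} is $Y_mX_m$, and $\wt(z):=\prod_{m=1}^nY_mX_m$.
\end{definition}

Only the relative ranks of arcs that meet enter this definition. The point $z(A)$ cuts $A$ into a \emph{first leg}, from $s(A)$ to $z(A)$, and a \emph{second leg}, from $z(A)$ to $t(A)$. A \emph{wall} is an element of $\Z+\hf$. Let $r_1,r_2,b_1,b_2$ be the numbers of red first, red second, blue first, and blue second legs that cover a given wall. The differences $r_1-b_1$ and $b_2-r_2$ do not change from one wall to the next. Summing over $n$ consecutive walls gives
\[
 r_1-b_1=b_2-r_2=\sigma(z):=\frac1n\sum_{A\bmod n}(z(A)-s(A)).
\]
We call $\sigma(z)$ the \emph{flux}. In particular, each wall is covered by equally many red and blue arcs. A wall covered by no arc is a \emph{gap}. If there is a gap, all states have flux $0$.

\subsection{Knots and rooted states}
Let the diagram be sorted, and let $z$ have flux $1$. In the notation above, $m$ is a \emph{red knot} if $S,Z$ are red, $Z$ outranks $S$, and $r_1(m-\hf)=1$. It is a \emph{blue knot} if $Z,T$ are blue, $Z\ne T$, and $b_2(m+\hf)=1$. Let $c(z)$ be the number, modulo translation, of blue knots such that the next knot to the right is red.

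Suppose instead that the sorted diagram has a gap. A \emph{component} is a maximal interval $[u,u']$, with integers $u<u'$, that contains no gap. Then $u$ is the source of a red arc and the target of a blue arc, and $u'$ is the target of a red arc and the source of a blue arc. The component is a \emph{bubble} if $[u,u']$ itself is both a red arc and a blue arc.

A \emph{rooted state} of $[u,u']$ assigns the point $u'$ to both arcs containing $u'$, and assigns to the other arcs in $[u,u']$, bijectively, the points of $(u,u')$. We require $z(A)\in A$ and the four rules. Its weight $\wt(z)$, its knots, and $c(z)$ are defined as above, using only the points of $(u,u')$. We put $\eta(z):=y_u^{\,a}x_{u'}^{\,b}$. Here $a=1$ if the leftmost knot is red, $b=1$ if the rightmost knot is blue, and these exponents are $0$ otherwise.

\subsection{Main result}
Let $(U,L)$ be an inversion of $D$ with $U,L$ consecutive in rank. Let $D^\uparrow$ be obtained by exchanging their ranks. If $U,L$ meet and $L\not\subseteq U$, let $D^\times$ be obtained by replacing $U$ by the arc from $s(U)$ to $t(L)$, and $L$ by the arc from $s(L)$ to $t(U)$. All translates are changed in the same way. Both $D^\uparrow$ and $D^\times$ have one inversion fewer than $D$, modulo translation. We also put
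\[
 \Delta:=\frac1{q-1}\prod_{m\in[n]\text{ a red source}}(y_m-1)\prod_{m\in[n]\text{ a blue source}}(x_m-1).
\]

\begin{definition}\label{def:R}
The sum $R(D)$ is defined recursively, with arbitrary choices at each step.
\begin{enumerate}
\item If $D$ is not sorted, choose an inversion $(U,L)$ consecutive in rank. Put $R(D)=0$ if $L\subseteq U$, put $R(D)=R(D^\uparrow)$ if $U\cap L=\varnothing$, and put $R(D)=R(D^\uparrow)+R(D^\times)$ otherwise.
\item If $D$ is sorted and has no gap, put
\[
 R(D)=\sum_{\sigma(z)=1}(q+q^2+\dots+q^{c(z)-1})\wt(z).
\]
\item If $D$ is sorted, has a gap, and has a component, choose one, $[u,u']$. If it is not a bubble, put
\[
 R(D)=\Omega\sum_{z\text{ rooted}}q^{c(z)}\eta(z)\wt(z).
\]
Here $\Omega$ is the total weight of the states of what remains after deleting all arcs and points of $[u,u']+n\Z$. If it is a bubble, put $R(D)=\Omega'+R(D')$. Here $\Omega'$ is defined in the same way, deleting only the two arcs $[u,u']$ and the points $u,u'$, with their translates. The diagram $D'$ is sorted, and has a fixed red arc at $u$ and a fixed blue arc at $u'$ in place of those two arcs.
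\item If $D$ is sorted and all its arcs are fixed, put $R(D)=\Delta$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
For $w\in W^X$ and $1\le i\le k<j\le n$, equality \eqref{eq:main} holds, with $v$ running over $V(w)$. Only finitely many terms are nonzero. For each summand $F$ of $R(D(w,v))$, we have $\Lambda(F)\in\Gamma_+$, and $\Lambda(F)$ is computed without subtraction by \eqref{eq:Delta} and \eqref{eq:rules}.
\end{theorem}

\begin{example}
Let $X=Gr(2,4)$, $(i,j)=(1,4)$, and $w=(1,3,2,4)$. Then $\Lambda$ is evaluation at $y=\tau_1$, $x=1/\tau_4$. For $v=(3,4,1,2)$, the component $[1,4]$ has one rooted state. It has a blue knot at $2$ and a red knot at $3$, so $R=q$. For $v=(3,5,0,2)$ we have $\Sc{v}=Q\Sc{w}$, and there is no gap. The only state of flux $1$ has weight $1$ and $c=2$, so again $R=q$. The two structure constants are $e^{\eps_4-\eps_1}$ and $-e^{\eps_4-\eps_1}$.
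\end{example}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
\subsection{A signed sum over states}
Let $\mathcal S_l$ be the tautological subbundle of rank $l$, and put
\[
 E_l:=\sum_{p\ge0}(-y)^p\bigl[{\textstyle\bigwedge^p}\mathcal S_l\bigr],\qquad
 G_l:=\sum_{p\ge0}(-x)^p\bigl[{\textstyle\bigwedge^p}(\C^n/\mathcal S_l)^*\bigr].
\]
We write $E_kG_k$ for the product in classical $K$-theory. For a diagram $D$, define
\[
 P(D):=\sum_{z\text{ a state of }D}(-q)^{\sigma(z)}\wt(z).
\]
A product of factors $y_m$, $y_m-1$ has \emph{order $r$} if it contains a factor $y_m$ or has at least $r$ factors. We use the same term for $x$. A product $q^aF_yF_x$, with $a\ge0$, is \emph{admissible} if $F_y$ and $F_x$ are such products in $y$ and $x$, each with distinct indices $m\in[n]$, and if they have orders $k-1$ and $n-k-1$, respectively, when $a=0$.

\subsection{Four key propositions}
\begin{proposition}\label{prop:exchange}
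Let $(U,L)$ be an inversion of $D$. If $L\subseteq U$, then $D$ has no state. Suppose that $L\not\subseteq U$ and that $U,L$ are consecutive in rank. Then $P(D)=P(D^\uparrow)$ if $U\cap L=\varnothing$, and $P(D)=P(D^\uparrow)+P(D^\times)$ otherwise.
\end{proposition}

\begin{proposition}\label{prop:operator}
For $w\in W^X$, we have the finite expansion
\[
 \Sc{w}\star(E_kG_k)=\sum_{v\in V(w)}(-1)^{\ell(v)-\ell(w)+n}P(D(w,v))\,\Sc{v}.
\]
\end{proposition}

\begin{proposition}\label{prop:divide}
If $D$ is sorted, then $P(D)=(q-1)R(D)$, and every summand of $R(D)$ other than $\Delta$ is admissible.
\end{proposition}

\begin{proposition}\label{prop:Lambda}
We have $\Sc{h}=(-1)^{n+\ell(h)}\Lambda\bigl(E_kG_k/(q-1)\bigr)$. If $F$ is admissible or $F=\Delta$, then $\Lambda(F)\in\Gamma_+$.
\end{proposition}

\subsection{Completion of the proof of Theorem~\ref{thm:main}}
By Proposition~\ref{prop:exchange} and induction on the number of inversions modulo translation, both assertions of Proposition~\ref{prop:divide} hold for all diagrams. Divide the equality of Proposition~\ref{prop:operator} by $q-1$ and apply $\Lambda$. Proposition~\ref{prop:Lambda} then gives \eqref{eq:main} and the positivity of each summand. \qed

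\section{Proof of Proposition~\ref{prop:exchange}}\label{sec:exchange}
If the two arcs are blue, reflect the line, so that they point to the right in either case. Write $L=[l_1,l_2]$ and $U=[u_1,u_2]$, with $l_2<u_2$. If $L\subseteq U$, then (R1) or (B1) gives $z(U)\le l_1$. Hence $z(L)\in(z(U),u_2)$, which violates (R2) or (B2). If the arcs are disjoint, their relative rank plays no role.

There remains the case $l_1<u_1\le l_2<u_2$. In $D^\times$, the arc $I=[u_1,l_2]$ outranks $O=[l_1,u_2]$. Let $p<p'$ be the points of the two arcs under consideration. In $D$, the rules between $U$ and $L$ say exactly that $z(L)=p\in L$ and $z(U)=p'\in U$. In the other two diagrams, the rules between the two arcs allow the following subsets of this set of pairs $(p,p')$.
\[
\begin{array}{c|c|c|c}
 &\text{points}&\text{red}&\text{blue}\\ \hline
 D^\uparrow& z(L)=p,\ z(U)=p'& p\le u_1,\ p'>l_2& p<u_1,\ p'\ge l_2\\
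 D^\times& z(I)=p,\ z(O)=p'& p\ge u_1,\ p'>l_2& p\ge u_1,\ p'\ge l_2\\
 D^\times& z(O)=p,\ z(I)=p'& p'\le l_2& p'\le l_2
\end{array}
\]
Each pair for $D$ occurs in exactly one row, with two exceptions.
\begin{itemize}
\item A red pair with $p=u_1$ and $p'>l_2$ occurs in the first two rows. The factor $Y_{u_1}$ is $y_{u_1}$ in $D$, and is $1$ and $y_{u_1}-1$ in these rows.
\item A blue pair with $p'=l_2$ occurs in the third row and in one other. The factor $X_{l_2}$ is $x_{l_2}$ in $D$, and is $x_{l_2}-1$ and $1$ in these rows.
\end{itemize}
In both cases the two factors add up to the factor in $D$.

Any other arc of the same color outranks both arcs or is outranked by both. Hence all remaining factors agree. Moreover, the rules relating the pair to another arc, or to a translate of the pair, depend only on the following data: the two sources, the two points, the union of the two intervals in (R1) or (B1) with the sources removed, and the union of the two intervals in (R2) or (B2) with the points removed. In each row, these data are the same as in $D$. The flux is also unchanged. Summing over all states proves the proposition. \qed

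\section{Proof of Proposition~\ref{prop:operator}}\label{sec:operator}
\subsection{The Pieri formula}
Until Section~\ref{sub:partial}, let $X=Fl_n$. Let $0\le l\le n$ and $w,z\in\tW$. Draw the arcs from $w_a$ to $z_a$, red for $a\le l$ and blue for $a>l$, and rank them as in $D(w,z)$. The Pieri formula states that
\begin{equation}\label{eq:col}
 \Sc{w}\star E_l=\sum_z(-1)^{\ell(z)-\ell(w)+l}\,Y_1\cdots Y_n\,\Sc{z}.
\end{equation}
The sum is over the $z$ for which every arc points in the direction of its color and has length less than $n$, and for which (R1) and (B1) hold when each arc occupies its target. This is \cite[Theorem~1.1]{FGLX}: the seven local configurations there are those allowed by (R1) and (B1). We have written the weights and the sign as in \cite[\S3]{NNS}. The case $l=0$ is trivial.

The duality of $Fl_n$ reverses positions and values, and sends $\eps_m$ to $-\eps_{n+1-m}$. It turns \eqref{eq:col} into
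\begin{equation}\label{eq:row}
 \Sc{z}\star G_l=\sum_v(-1)^{\ell(v)-\ell(z)+n-l}\,X_1\cdots X_n\,\Sc{v}.
\end{equation}
Here the arcs from $z_a$ to $v_a$ satisfy the same conditions on direction and length, and (R2) and (B2) hold when each arc occupies its source.

\subsection{The two values of the flux}
\begin{lemma}\label{lem:flux}
Suppose that a diagram has, in each color, an arc that is outranked by every other arc of that color containing its source. Then every state has flux $0$ or $1$, and has a wall with $b_1=0$.
\end{lemma}
\begin{proof}
Let $K$ and $K'$ be such a red and such a blue arc. By (R1), a red first leg covering $s(K)-\hf$ ends at $s(K)$, so $r_1\le1$ there. By (B1), we have $b_1(s(K')+\hf)=0$.
\end{proof}

\begin{lemma}\label{lem:Theta}
The equality of Proposition~\ref{prop:operator} holds with $E_kG_k$ replaced by
\[
 \Theta:=E_k\star G_k-qQ_k\,E_{k-1}\star G_{k+1}.
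\]
\end{lemma}
\begin{proof}
Lemma~\ref{lem:flux} applies to $D(w,v)$, with $K,K'$ the arcs of the positions $k,k+1$. By (R2), we also have $r_2(z(K)-\hf)=0$. So a state of flux $0$ has a wall covered by no first leg and a wall covered by no second leg, and all its legs have length less than $n$. Thus the states of flux $0$ are exactly the pairs of a term of \eqref{eq:col} and a term of \eqref{eq:row}, with $l=k$.

Now let the flux be $1$. The wall $s(K)-\hf$ is covered by exactly one first leg, which is red and ends at $s(K)$. Hence $Y_{s(K)}=1$, no first leg has $s(K)$ in its interior, and no blue first leg contains $s(K)$. So the first leg of $K$ has length in $[1,n]$, and those of the other positions have length less than $n$. Replace the first leg of $K$ by a blue arc from $s(K)$ to $z(K)-n$. This gives a term of \eqref{eq:col} with $l=k-1$ and with the same factors $Y_m$.

Conversely, in a term of \eqref{eq:col} with $l=k-1$, no blue arc covers $w(k)+\hf$, by (B1). Hence no red arc covers it. Undoing the replacement therefore gives first legs of flux $1$ that satisfy (R1) and (B1).

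By reflection, the second legs correspond in the same way to the terms of \eqref{eq:row} with $l=k+1$. Here the second leg of $K'$ is replaced by a red arc from $z(K')$ to $t(K')+n$. The two replacements subtract $n$ from $v_k$ and add $n$ to $v_{k+1}$, which divides $\Sc{v}$ by $Q_k$. For both values of the flux, the signs multiply to $(-1)^{\ell(v)-\ell(w)+n}$.
\end{proof}

\begin{lemma}
We have $\Theta=E_kG_k$.
\end{lemma}
\begin{proof}
The two sides agree at $Q=0$. By Lemma~\ref{lem:Theta} with $w=\mathrm{id}$, it is enough to show that $P(D(\mathrm{id},v))=0$ for $v\notin S_n$.

Denote each arc by its source. In a state, (B1) gives $z(b)=b$ for $k+1<b\le n$, and (R1) gives $z(a)\in\{a,a+1\}$ for $1\le a<k$. Hence either $z$ is the identity, or there is $g\in[k]$ such that $z(a)=a$ for $a<g$, $z(a)=a+1$ for $g\le a<k$, and
\[
 (z(k),z(k+1))=(k+1,g)\quad\text{or}\quad(g+n,k+1).
\]
Call these $z_g$ and $z'_g$. Their fluxes are $0$ and $1$.

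Suppose that the flux is $0$. By (R2), $v_a=z(a)$ for $a<k$, except that $v_{g-1}=g$ is possible for $z_g$. By (B2), $z(b-1)\le v_b\le b$ for $b>k+1$. Since $v\notin S_n$, we get $n<v_k<z(k)+n$. So $v_k-n$ is the element of $[k]$ missing from $v_1,\dots,v_{k-1}$. This excludes the identity, and gives
\begin{equation}\label{eq:v}
 v=(1,\dots,\widehat g,\dots,k,\ g+n,\ f-n,\ k+1,\dots,\widehat f,\dots,n)
\end{equation}
for some $g\le k<f\le n$. For this $v$, the states of flux $0$ are $z_g$ and, if $g<k$, also $z_{g+1}$.

For $z'_g$, we have $b_2\le1$, and hence $r_2=0$, on the walls between $1$ and $k+1$. So $v_a=z(a)$ for all $a\le k$, and $v$ is again given by \eqref{eq:v}. Conversely, $z'_g$ is a state for this $v$.

For $v$ as in \eqref{eq:v}, the weights of the states have the common factor $\prod_{m<g}(y_m-1)\prod_{m>k+1}X_m$. If $g<k$, the remaining factors for $z_g,z_{g+1},z'_g$ are $q$, $(y_g-1)q$, $y_g$. If $g=k$, those for $z_k,z'_k$ are $q$, $1$. Since $z'_g$ is counted with the factor $-q$, the sum vanishes in both cases.
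\end{proof}

This proves Proposition~\ref{prop:operator} for $Fl_n$.

\subsection{Partial flag manifolds}\label{sub:partial}
By \cite[Theorem~2.19]{Kat}, there is an $R(H)$-algebra homomorphism from the polynomial version of $QK_H(Fl_n)$ to $QK_H(X)$. It sends $\Sc{u}$ to $\Sc{\lfloor u\rfloor}$, $Q_{n_g}$ to $Q_g$, and the other Novikov variables to $1$. Thus it sends $\Sc{v}$ to $\Sc{v}$ for $v\in\tW$, and $E_kG_k$ to $E_kG_k$.

For $w\in W^X$ and $v\in\tW^X$, the coefficient of $\Sc{v}$ in $\Sc{w}\star(E_kG_k)$ is therefore
\begin{equation}\label{eq:coset}
 (-1)^{\ell(w)+n}\sum_{v'}\operatorname{sgn}(\bar v')\,P(D_{v'}).
\end{equation}
Here $D_{v'}$ is the diagram of $(w,v')$ for $Fl_n$. The sum is over the finitely many $v'\in\tW$ for which this diagram is defined and which have, in each block, the same residues and the same sum as $v$.

Let $N$ be a large multiple of $n$. In all the $D_{v'}$, we may rank the arcs of position $a$ by the key $s(A)+Na$. We claim that \eqref{eq:coset} does not change if we use the key $s(A)+Ng$ instead, where $g$ is the block of $a$.

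One passes from the first order on the sources to the second by finitely many periodic exchanges of consecutive sources on which the two orders disagree. If two such sources come from different blocks, their distance is at least $N$, and the exchange has no effect. Suppose that they come from one block. The diagrams in which their arcs are disjoint are unaffected. The other diagrams fall into pairs of opposite signs, obtained from one another by exchanging the two targets. In each pair, the two arcs are nested in one diagram and not in the other. In the notation of Proposition~\ref{prop:exchange}, the pair contributes $\pm(P(D)-P(D^\times))$ when the later source outranks, and $\pm(P(D^\uparrow)-0)$ when the earlier source outranks. These are equal, which proves the claim.

With the new keys, a diagram with two nested arcs from one block has no state. So only $v'=v$ can contribute, and it contributes $P(D(w,v))$ if $v\in V(w)$.

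It remains to compare signs. Put $m_g=n_g-n_{g-1}$ and $d_0=d_{\rho+1}=0$. On the $g$-th block, $\bar v$ is obtained from $\lfloor\bar v\rfloor$ by $d_g-d_{g-1}$ cyclic shifts. Modulo $2$, we have
\[
 \sum_g(m_g-1)(d_g-d_{g-1})\equiv\sum_gd_g(m_g+m_{g+1})=\deg Q^d .
\]
Hence $\operatorname{sgn}(\bar v)=(-1)^{\ell(v)}$. \qed

\section{Proof of Proposition~\ref{prop:divide}}\label{sec:divide}
All diagrams in this section are sorted. The period plays no special role, and the only relation among the variables that we use is $x_my_m=q$.

We say that $A'$ \emph{follows} $A$ if $A$ outranks $A'$ and $s(A')\in(s(A),t(A)]$. The rules then read as follows.
\begin{itemize}
\item[(R1)] If $A'$ follows the red arc $A$, then $z(A)\le s(A')$.
\item[(B1)] If $B'$ follows the blue arc $B$, then $z(B)>s(B')$.
\item[(R2)] Two red second legs are nested or disjoint.
\item[(B2)] Two blue second legs are nested or share at most an endpoint.
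\end{itemize}
Lemma~\ref{lem:flux} applies, using arcs that are maximal under inclusion.

\subsection{Diagrams without a gap}
\begin{lemma}\label{lem:key}
If $D$ has no gap, then $c(z)\ge1$ for each state $z$ of flux $1$, and
\[
 \sum_{\sigma(z)=0}\wt(z)=\sum_{\sigma(z)=1}q^{c(z)}\wt(z).
\]
\end{lemma}
\begin{proof}
\emph{Step 1: the states of flux $0$.}
Let $z$ have flux $0$. Call a wall \emph{low} if $r_1=b_1=0$ there, and \emph{high} if $r_2=b_2=0$ there. No wall is both, since there is no gap. Low walls exist by Lemma~\ref{lem:flux}, and high walls exist by (R2).

Call $\nu\in\Z$ a \emph{pivot} if $\nu-\hf$ is low and the next low or high wall to the right is high. Define a \emph{base} in the same way, with low and high interchanged. Pivots and bases alternate. Let $\nu$ be a pivot, and let $\beta<\nu<\beta'$ be the adjacent bases. No wall between $\beta$ and $\nu$ is high, and no wall between $\nu$ and $\beta'$ is low. Since $r_1$ increases at $\nu$, this point is a red source and is occupied by a blue arc. Similarly, a base is a blue target and is occupied by a red arc.

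Let $A_1,\dots,A_d$ be the red arcs covering $\nu-\hf$, with decreasing targets. They cover it with their second legs, so their points satisfy $p_1<\dots<p_d<\nu$. The walls between $\beta$ and $\nu$ are covered by red second legs, and $\beta-\hf$ is not. So (R2) gives $p_1=\beta$. We have:
\begin{equation}\label{eq:nofollow}
 \text{every arc that follows some $A_l$ has source at least $\nu$.}
\end{equation}
Otherwise it would be some $A_g$ with $g<l$, and (R1) would give $p_l\le s(A_g)\le p_g$.

Let $B_1,\dots,B_e$ be the blue arcs containing $\nu$, with decreasing targets. Their points form a set $\nu=p'_1<\dots<p'_e<\beta'$. Put $p'_{e+1}=\beta'$. By (B2), $z(B_l)=p'_l$ for all $l$, except that $B_1$ and $B_2$ may occupy $p'_2$ and $p'_1$ when $t(B_1)=\nu$. In that case we call the pivot \emph{exceptional}. We claim that
\begin{equation}\label{eq:nested}
 B_1\subset\dots\subset B_e,\qquad s(B_l)\ge p'_{l+1}\quad(1\le l\le e).
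\end{equation}
Suppose that $s(B_l)<\beta'$. Then $s(B_l)+\hf$ is not low, so a blue first leg covers it. By (B1), this leg belongs to some $B_g$ with $g>l$, and $z(B_g)\le s(B_l)$. This proves the inequalities, except for $l=1$ at an exceptional pivot, where $z(B_1)=p'_2$ gives it directly. If $B_g$ follows $B_l$, then $z(B_l)>s(B_g)\ge z(B_g)$. This forces an exceptional pivot with $(l,g)=(1,2)$, and then it contradicts $s(B_2)\ge p'_3$. This proves \eqref{eq:nested}.

By \eqref{eq:nested}, an arc that follows some $B_l$ has source less than $\nu$. So (B1) holds for every position of $z(B_l)$ at or to the right of $\nu$. Also, none of $p'_1,\dots,p'_{e+1}$ is interior to the second leg of a blue arc not containing $\nu$. So in moving the $B_l$ among these points, we need to check (B2) only among the $B_l$. The second legs of all $A_l$ and $B_l$ lie in $[\beta,\beta']$, and the red ones avoid $\beta'$. This remains true after the moves below, so moves at different pivots do not interfere.

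If $\nu$ is a red target, the weight at $\nu$ is $q$. Otherwise $t(B_1)=\nu$ and $e\ge2$. Exchanging the points of $B_1$ and $B_2$ then gives another state, with the same low and high walls. Only the weight at $\nu$ changes, and its two values add up to $y_\nu(x_\nu-1)+y_\nu=q$. Call $z$ \emph{normal} if it has no exceptional pivot, and let $\wt'(z)$ be its weight with the weight at each pivot replaced by $q$. We have shown that
\begin{equation}\label{eq:normal}
 \sum_{\sigma(z)=0}\wt(z)=\sum_{z\text{ normal}}\wt'(z).
\end{equation}

\emph{Step 2: the shift.}
For a normal state $z$, put $p_{d+1}=\nu$. Define $z^+$ by
\[
 z^+(A_l)=p_{l+1},\qquad z^+(B_l)=p'_{l+1}
\]
at every pivot, leaving the other arcs in place. The blue rules hold by Step 1, and (R1) holds by \eqref{eq:nofollow}. Rule (R2) holds among the $A_l$. A red arc with target less than $\nu$ has none of $p_1,\dots,p_{d+1}$ on its second leg. For a red arc with source at least $\nu$, its relation to $A_l$ in (R2) is unchanged. Thus $z^+$ is a state. The shift raises $r_1$ by one between $\beta$ and $\nu$, and lowers $b_1$ by one between $\nu$ and $\beta'$. So $z^+$ has flux $1$.

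We compare the weights of $z$ and $z^+$ away from the pivots. They agree at $p'_2,\dots,p'_e$. By \eqref{eq:nofollow}, they agree at $p_l$ for $2\le l\le d$, unless $s(A_l)=p_l$. In that case the weight $y_{p_l}-1$ becomes $y_{p_l}$.

They also agree at $\beta$. Indeed, $X_\beta=1$ in both states, so by \eqref{eq:nofollow} it is enough to see that $s(A_1)\ne\beta$. Some red arc $C$ covers $\beta-\hf$ with its first leg. If $s(A_1)=\beta$, then $\beta<z(C)<\nu$. So $C$ outranks $A_1$ by (R2), and this contradicts (R1).

\emph{Step 3: the states of flux $1$.}
Now let $z$ have flux $1$. Every wall is covered by a blue second leg. By (B2), the maximal blue second legs therefore tile the line, and their endpoints are exactly the blue knots. No red second leg contains a blue knot, since $r_2=b_2-1=0$ on both sides of it.

Let $\beta=m_0$ be a blue knot. For $l\ge1$, let $J_l$ be the red arc of lowest rank whose first leg covers $m_{l-1}+\hf$, and put $m_l=z(J_l)$. By (R1),
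\begin{equation}\label{eq:lowest}
 \text{every other red arc whose first leg meets $\,]m_{l-1},m_l[\,$ outranks $J_l$,}
\end{equation}
where $\,]\cdot,\cdot[\,$ denotes the real open interval. So either $J_{l+1}$ outranks $J_l$, or $J_{l+1}$ follows $J_l$ and has source $m_l$. In the second case, (R1) shows that $m_l$ is a red knot. Conversely, every red knot to the right of $\beta$ is an $m_l$ of the second kind.

Targets cannot decrease forever along this sequence. Hence there is a first red knot $m_r$ to the right of $\beta$, and $t(J_1)>\dots>t(J_r)\ge m_r$. The second leg of $J_1$ contains $[m_1,m_r]$, so this interval contains no blue knot.

In particular, $c(z)\ge1$. Call a blue knot \emph{leading} if the preceding knot is red. There are $c(z)$ leading knots modulo translation. For a leading knot $\beta$, put
\[
 M_\beta:=\{l\le r: s(J_{l+1})=m_l\}.
\]
This set contains $r$. By (R1), it consists of the $l\le r$ with $r_1(m_l-\hf)=1$. The weight of $z$ at $m_l$ is $y_{m_l}$ for $l\in M_\beta\setminus\{r\}$, and is $1$ for $l=r$.

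\emph{Step 4: the fibers of the shift.}
We claim that the normal states $z_0$ with $z_0^+=z$ correspond bijectively to the periodic choices of an element $d\in M_\beta$ for each leading knot $\beta$, the pivots being the points $m_d$.

Let $z=z_0^+$, and use the notation of Step 1 for $z_0$. Every base $\beta$ is a blue knot of $z$. Apart from the $A_l$, a red arc whose first leg covers a wall between $\beta$ and $\nu$ has target less than $\nu$. Hence $J_l=A_l$ for $l\le d$, and $\nu=m_d$ with $d\le r$. Since $r_1(\nu-\hf)=1$ in $z$, the arc $J_{d+1}$ has source $\nu$. Moreover, $m_r\le t(A_1)<\beta'$, and the second leg of $B_e$ shows that there is no blue knot in $[\nu,\beta')$. So the knots in $[\beta,\beta')$ form a nonempty sequence of blue knots followed by a nonempty sequence of red knots. Thus the bases are exactly the leading knots, and $d\in M_\beta$. The state $z_0$ is determined by $z$ and these indices.

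Conversely, choose $d\in M_\beta$ for each leading knot $\beta$. Put $\nu=m_d$, and let $\beta'$ be the next leading knot. Since $b_1(\nu-\hf)=0$, the blue arcs $B_1,\dots,B_e$ containing $\nu$ have points greater than $\nu$. By (B1) and (B2), none of them follows another. So they are nested, say $B_1\subset\dots\subset B_e$, and their points are $p'_2<\dots<p'_{e+1}$. The last point is the first blue knot to the right of $\nu$, which is $\beta'$. With $p'_1=\nu$, put
\[
 z_0(J_l)=m_{l-1}\quad(l\le d),\qquad z_0(B_l)=p'_l\quad(l\le e).
\]
The second legs concerned lie in $[\beta,\beta']$, and the red ones avoid $\beta'$. The blue rules hold as in Step 1. Rule (R1) holds because red first legs only shrink. For (R2), no red arc outranked by $J_l$ has its point between $m_{l-1}$ and $m_l$, by \eqref{eq:lowest}. Also, in $z$ no red arc outranking $J_l$ has $m_{l-1}$ on its second leg. This follows from (R2) for $J_{l-1}$ if $l>1$, and from Step 3 if $l=1$. So $z_0$ is a state, of flux $0$.

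In $z_0$, the wall $\nu-\hf$ is low and $\beta'-\hf$ is high. No wall between $\beta$ and $\nu$ is high, and no wall between $\nu$ and $\beta'$ is low. So the pivots are the chosen points $\nu$, and $z_0$ is normal. A red arc covering $\nu-\hf$ other than $J_1,\dots,J_d$ would have its point between $m_{l-1}$ and $m_l$ for some $l\le d$. It would outrank $J_l$ by \eqref{eq:lowest}, contradicting (R2) for $z$. Hence $z_0^+=z$, and the claim follows.

Finally, let $\zeta_1,\dots,\zeta_{g-1}$ be the variables $y_{m_l}$ for $l\in M_\beta\setminus\{r\}$, in order. The points $m_l$ with $l\in M_\beta$ contribute $\zeta_1\cdots\zeta_{g-1}$ to $\wt(z)$. By Step 2, their contribution to $\wt'(z_0)$, summed over $d\in M_\beta$, is
\[
 \sum_{a=1}^{g}\Bigl(\prod_{b<a}(\zeta_b-1)\Bigr)\,q\prod_{a<b<g}\zeta_b=q\,\zeta_1\cdots\zeta_{g-1}.
\]
All other weights agree. So the fiber over $z$ contributes $q^{c(z)}\wt(z)$ to \eqref{eq:normal}.
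\end{proof}

If $D$ has no gap, the lemma gives
\[
 P(D)=\sum_{\sigma(z)=1}(q^{c(z)}-q)\wt(z)=(q-1)R(D).
\]
Every summand of $R(D)$ contains a factor $q$, and is therefore admissible.

\subsection{Diagrams with a gap}
Let $D$ have a gap. If all arcs are fixed, then $P(D)=(q-1)\Delta$. Otherwise let $[u,u']$ be the chosen component.

Suppose that it is a bubble. The two arcs $[u,u']$ must occupy $u$ and $u'$, and they impose no condition on the other arcs. They contribute
\[
 (y_u-1)x_{u'}+y_u(x_u-1)=(q-1)+(y_u-1)(x_{u'}-1).
\]
So $P(D)=(q-1)\Omega'+P(D')$, and we conclude by induction on the number of arcs that are not fixed, modulo translation.

Suppose that it is not a bubble. Each of the walls $u+\hf$ and $u'-\hf$ is covered by one arc of each color. Say that such a wall has \emph{type} $a\in\{1,2\}$ if it is covered by their $a$-th legs. Let $M_{ab}$ be the total weight on $(u,u')$ of the states of the component in which these walls have types $a$ and $b$. Taking the weights at $u$ and $u'$ into account, we obtain
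\begin{equation}\label{eq:open}
 P(D)=\Omega\cdot(q-y_u,\ y_u-1)\,M\binom{1}{x_{u'}} .
\end{equation}

We compute $M$ by closing up the component. A \emph{junction} is a point at which one arc ends and another arc of the same color starts. Delete $u$ and $u'$, and repeat $(u,u')$ periodically. Between consecutive copies insert four junctions, with the colors $\gamma'$, blue, red, $\gamma$ from left to right, where $\gamma$ and $\gamma'$ are arbitrary. An arc that had an endpoint at $u$ or $u'$ now has it at the nearest junction of its color. Consecutive junctions of one color within a group of four are joined by an arc. This gives a sorted diagram without a gap.

In flux $0$, the rules give the following matrices of weights at a junction, indexed by the types of the walls on its left and on its right:
\[
 \text{red: }\begin{pmatrix}1&0\\ q&0\end{pmatrix},\qquad
 \text{blue: }\begin{pmatrix}0&1\\ 0&1\end{pmatrix}.
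\]
In flux $1$, each of the four junctions is a knot of its color and has weight $1$. The states of flux $1$ thus correspond to the rooted states of $[u,u']$.

Every rooted state has a knot. Indeed, suppose that one has none, take $\gamma$ blue, and apply Step 3 above to the knot just left of $(u,u')$. The blue second leg starting there reaches the next blue knot, and $J_1$ reaches the next red knot. So the two arcs containing $u$ both contain $u'$, and the component is a bubble.

Put $a=1$ if $\gamma$ is red and $a=2$ if it is blue. Put $\theta=q$ if $\gamma'$ is red and $\theta=1$ if it is blue. Apply Lemma~\ref{lem:key}, and cancel the factor $q$ coming from the two middle junctions. This gives
\begin{equation}\label{eq:M}
 M_{a1}+\theta M_{a2}=\sum_{z\text{ rooted}}q^{c(z)}\wt(z)\,q^{(a-1)f(z)}\,\theta^{\,f'(z)} .
\end{equation}
Here $f(z)=1$ if the leftmost knot is red, $f'(z)=1$ if the rightmost knot is blue, and both are $0$ otherwise. Both sides have degree at most one in $\theta$, so \eqref{eq:M} holds for $\theta=x_{u'}$ as well. Moreover,
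\[
 (q-y_u)+(y_u-1)q^{f}=(q-1)y_u^{\,f}\qquad(f=0,1).
\]
Substituting into \eqref{eq:open} yields $P(D)=(q-1)R(D)$.

It remains to check admissibility. If $r_1$ increases at $m$, then $Y_m=y_m$. If $r_2$ decreases at $m$, then $X_m=x_m$. Consider a term of $\Omega$ or $\Omega'$, with $a$ red and $b$ blue arcs modulo translation. If it has no factor $y_m$, then $r_1=0$ everywhere, and each red arc gives a factor $y_m-1$. If it has no factor $x_m$, then $b_2=r_2=0$ everywhere, and each blue arc gives a factor $x_m-1$. So the term has order $a$ in $y$ and order $b$ in $x$. This settles the case of a bubble.

Now consider a rooted state of a component with $a'$ red and $b'$ blue arcs. If it has a red knot, then $q^{c(z)}\eta(z)$ contains $q$ or $y_u$. If it has no red knot and no factor $y_m$, then $r_1=1$ throughout the component. Each of the $a'-1$ red sources in $(u,u')$ then gives a factor $y_m-1$. Likewise, a blue knot gives a factor $q$ or $x_{u'}$. If there is no blue knot and no factor $x_m$, then $b_2=1$ throughout the component, and there are $b'-1$ factors $x_m-1$. Multiplying by a term of $\Omega$, we obtain an admissible product. \qed

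\section{Proof of Proposition~\ref{prop:Lambda}}\label{sec:Lambda}
\subsection{The class of a hook}
The class $\Sc{h}$ is pulled back from a Schubert variety in $Gr(k,n)$. This variety consists of the $V$ that contain a line $\mathsf l\subseteq\langle e_j,\dots,e_n\rangle$ and are annihilated by a line $\mathsf m\subseteq\langle e_1^*,\dots,e_i^*\rangle$. Since $\mathsf m$ annihilates $\mathsf l$, the triples $(\mathsf l,\mathsf m,V)$ form a $Gr(k-1,n-2)$-bundle over $\mathbb P^{n-j}\times\mathbb P^{i-1}$. It maps birationally onto the Schubert variety, which has rational singularities. So its structure sheaf pushes forward to $\Sc{h}$.

The fiber over the fixed point $(\langle e_s\rangle,\langle e_r^*\rangle)$ is cut out of $Gr(k,n)$ by regular sections, first of $\mathrm{Hom}(\mathsf l,\C^n/\mathcal S_k)$ and then of $\mathrm{Hom}(\mathsf m,(\mathcal S_k/\mathsf l)^*)$. By the Koszul resolution, its class is the value of $E_kG_k/(1-q)$ at $x=1/\tau_s$, $y=\tau_r$. Localization on $\mathbb P^{n-j}\times\mathbb P^{i-1}$ gives
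\[
 \Sc{h}=(-1)^{(i-1)+(n-j)}\Lambda\bigl(E_kG_k/(1-q)\bigr).
\]
Since $\ell(h)=j-i$, this is the first assertion.

Let $w\in W^X$ be such that $w([k])$ is the set of red sources in $[n]$. The restriction of $E_kG_k/(q-1)$ to the fixed point $w$ is $(-1)^n\Delta$. Choose a reduced word $s_{a_1}\cdots s_{a_L}$ for $w$, and put $\gamma_l=s_{a_1}\cdots s_{a_{l-1}}\alpha_{a_l}$. The restriction formula of Graham and Willems \cite{Wil} gives
\begin{equation}\label{eq:Delta}
 \Lambda(\Delta)=(-1)^{\ell(h)}\Sc{h}|_w=\sum_{J}\prod_{l\in J}(e^{-\gamma_l}-1)\in\Gamma_+ .
\end{equation}
The sum is over the $J\subseteq[L]$ whose subword has Demazure product $h$.

\subsection{The contribution of one admissible product}
Write $q=y_kx_k$. An admissible product is then a product $F_yF_x$ of a function of $y$ and a function of $x$, and its image under $\Lambda$ factors accordingly. We treat $F_y$. The other factor is obtained by replacing $\tau_m$ by $\tau_{n+1-m}^{-1}$, which preserves $\Gamma_+$.

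For $\varnothing\ne I\subseteq[n]$, put
\[
 \Lambda_I(F):=\sum_{r\in I}\frac{F(\tau_r)}{\prod_{r'\in I\setminus\{r\}}(\tau_r/\tau_{r'}-1)} .
\]
Then $\Lambda_{\{r\}}(F)=F(\tau_r)$. For $|I|\ge2$ and $r\in I$, we have
\begin{equation}\label{eq:rules}
\begin{aligned}
 \Lambda_I((y_r-1)F)&=\Lambda_{I\setminus\{r\}}(F),\\
 \Lambda_I(y_mF)&=\Lambda_I(F)+\Lambda_I((y_m-1)F),\\
 \Lambda_I((y_m-1)F)&=\Lambda_{I\setminus\{r\}}(F)+(\tau_r/\tau_m-1)\,\Lambda_I(y_rF),\\
 \Lambda_I(y_m)&=0 .
\end{aligned}
\end{equation}
The first two rules are immediate. The third follows from $y_m-1=(y_r-1)+(\tau_r/\tau_m-1)y_r$. The fourth holds because the divided differences of a constant vanish.

Call $(I,F)$ \emph{good} if $F$ is a product of order $|I|-1$ in which each index $m$ either is at least $\max I$, or belongs to $I$ and occurs once. The pair $([i],F_y)$ is good, because $i\le k$. We show that $\Lambda_I(F)\in\Gamma_+$ for all good pairs. Note that $\tau_r/\tau_m$ and $\tau_r/\tau_m-1$ lie in $\Gamma_+$ for $r\le m$. This settles the case $|I|=1$. For $|I|\ge2$, use the first of the following steps that applies.
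\begin{enumerate}
\item If $F$ has a factor $y_r-1$ with $r\in I$, apply the first rule.
\item If $F$ has two factors of the form $y_m$, apply the second rule to one of them.
\item If $F$ has a factor $y_m-1$, then $m>\max I$. Apply the third rule with an $r\in I$ that does not occur in $F$. Such an $r$ exists, since at most one index of $F$ lies in $I$.
\item Otherwise $F=y_m$, and $\Lambda_I(F)=0$.
\end{enumerate}
Each step produces good pairs, with coefficients in $\Gamma_+$. Each step lexicographically lowers the triple formed by the number of factors, the number of factors with index greater than $\max I$, and the number of factors of the form $y_m$. Hence the process terminates. \qed

\end{document}
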